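\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Real}{Re}
\newcommand{\cv}{\widetilde{v}}
\newcommand{\csigma}{\widetilde{\sigma}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted renormalized volume coefficients]{Stability and sharp inequalities for the weighted renormalized volume coefficients}
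\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{manifold with density, renormalized volume, gradient Ricci soliton, $\mW$-functional, logarithmic Sobolev inequality}
\subjclass[2020]{Primary 53C21; Secondary 53C25, 58E11, 26D10}
\begin{abstract}
For every $k$, we find the exact second variation, in both the density and the scale, of the $k$-th $\mW$-functional at a complete shrinking gradient Ricci soliton. It follows that all such solitons are stable. On Euclidean space we prove that the Gaussians are the global extrema among log-concave densities in the elliptic cone, which gives a sharp fully nonlinear logarithmic Sobolev inequality of each order. We also show that global extremality fails on the round two-sphere for infinitely many $k$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The renormalized volume coefficients $v_k$ of a Riemannian manifold are conformally variational perturbations of the $\sigma_k$-curvatures, and Einstein metrics of nonzero scalar curvature are stable critical points of their integrals; see~\cite{CFG} and the references there. Global statements are harder to come by. On the round sphere they are the sharp inequalities of Guan and Wang~\cite{GuanWang}, recently extended to a larger cone by Ge, Wang and Wei~\cite{GWW}. On other positive Einstein manifolds, Wu~\cite{Wu} has treated $k=2$.

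Case began the parallel theory for a manifold with density $(M^n,g,e^{-\phi}\dvol)$ and a scale $\tau>0$. In~\cite{Case14} he defined the weighted $\sigma_k$-curvatures $\csigma_{k,\phi}$, the first of which is
\[ \csigma_{1,\phi}=\tfrac12\left(R+2\Delta\phi-|\nabla\phi|^2\right)+\tfrac{1}{2\tau}(\phi-n). \]
In~\cite{Case16} he found the weighted renormalized volume coefficients $\cv_{k,\phi}$ for $k\leq3$. Write
\[ d\nu=(4\pi\tau)^{-\frac n2}e^{-\phi}\dvol,\qquad \mC_1(g)=\Bigl\{(\phi,\tau):\int_Md\nu=1\Bigr\},\qquad \mV_k=\int_M\tau^k\cv_{k,\phi}\,d\nu . \]
The main result of~\cite{Case16} is that shrinking gradient Ricci solitons are stable for $\mW_3=\mV_3+\frac18\mV_1$ on $\mC_1(g)$. Khaitan~\cite{Khaitan} then constructed $\cv_{k,\phi}$ for all $k$ from a weighted ambient metric and proved that these invariants are variational. He also determined the sign of $\mV_k''$ when the soliton is compact and $\tau$ is held fixed~\cite[Theorem~1.16]{Khaitan}.

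In this note we remove both of these restrictions, and then ask whether the solitons are global extrema. One family of functionals covers all the cases of interest. Fix a constant $b\geq0$ and define $w_k$ and $\mE_k$ by
\begin{equation}
\label{eqn:defn}
 w(r)=\sum_{k\geq0}w_kr^k:=e^{br}\sum_{k\geq0}\cv_{k,\phi}(-2\tau r)^k,\qquad
 \mE_k:=\sum_{j=0}^k(-1)^{k-j}\int_Mw_j\,d\nu ,
\end{equation}
where $\cv_{0,\phi}=1$. Thus $\sum\mE_kr^k=(1+r)^{-1}\int w(r)\,d\nu$. If $b=1$, then on $\mC_1(g)$
\[ \mE_1=-2\mV_1,\qquad \mE_2=4\mV_2+\tfrac12,\qquad \mE_3=-8\mW_3-\tfrac13 , \]
so that we recover Case's functionals. If $b=0$, then $\mE_k+\mE_{k-1}=(-2)^k\mV_k$.

By a \emph{shrinker} we mean a complete connected $(M^n,g,e^{-f}\dvol)$ with $\Ric+\nabla^2f=\frac1{2\tau}g$ and $(f,\tau)\in\mC_1(g)$. On a shrinker $\beta:=b-2\tau\csigma_{1,f}$ is a constant, and $\beta\geq b$ with equality only for the Gaussians $f=|x-x_0|^2/4\tau$ on $\bR^n$. Put $\beta_j=\beta^j/j!$ for $j\geq0$ and $\beta_j=0$ for $j<0$. We write $(\psi,t)$ for a variation of $(\phi,\tau)$; the growth allowed when $M$ is not compact is specified in Section~\ref{sec:bg}. Our first result is a formula for the second variation.

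\begin{thm}
\label{thm:stability}
Let $(M^n,g,e^{-f}\dvol)$ be a shrinker and let $k\geq1$. Then $(f,\tau)$ is a critical point of $\mE_k\colon\mC_1(g)\to\bR$, and
\begin{multline}
\label{eqn:hessian}
 -\mE_k''[\psi,t]=\beta_{k-1}\int_M\left(2\tau|\nabla\chi|^2-\chi^2\right)d\nu\\
 +\frac{t^2}{\tau}\left(\beta_{k-1}+\beta_{k-2}+\frac13\beta_{k-3}\right)\int_MR\,d\nu ,
\end{multline}
where $\chi=\psi+t(R+|\nabla f|^2)$. If $\beta>0$, then $\mE_k''$ is negative semi-definite. Its null space has dimension $n+1$ for a Gaussian. For any other shrinker, the dimension is that of the largest Gaussian factor.
\end{thm}

For $k=3$ and $b=1$ this gives~\cite[Theorem~1.2]{Case16}, with an identity in place of the lower bound used there. For $b=0$ it gives $(-1)^{k-1}\mV_k''\geq0$ on every shrinker, with $\tau$ free to vary. Variations of the metric are described in Remark~\ref{rk:metric}.

Call $(\phi,\tau)$ \emph{$k$-admissible} if $w_1,\dotsc,w_k\geq0$ everywhere. When $g$ is flat, this is the closure of Case's negative elliptic $k$-cone, shifted by $b$; for $k=2$ and $b=1$ it is the closed form of the hypothesis in his Obata-type theorem~\cite[Theorem~1.2]{Case14}. Theorem~\ref{thm:stability} suggests that a shrinker should maximize $\mE_k$ over all $k$-admissible pairs. Our second result proves this on Euclidean space for log-concave densities. No growth or integrability of the derivatives of $\phi$ is assumed.

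\begin{thm}
\label{thm:sharp}
Let $k\geq1$ and $b>0$. Suppose that $\phi\in C^\infty(\bR^n)$ is convex and that $(\phi,\tau)\in\mC_1(dx^2)$ is $k$-admissible. Then $w_1,\dotsc,w_k\in L^1(d\nu)$ and
\[ \mE_k(\phi,\tau)\leq\sum_{j=0}^k(-1)^{k-j}\frac{b^j}{j!} . \]
Equality holds if and only if $\phi=|x-x_0|^2/4\tau$ for some $x_0\in\bR^n$.
\end{thm}

The inequality for $k=1$ is Gross's logarithmic Sobolev inequality. For $k=3$ and $b=1$ it reads $\mW_3\geq0$, so the Gaussians are global minimizers of Case's functional in this class. Admissibility cannot be omitted. Indeed, if $n=3$, $\tau=\frac12$ and $\phi=\frac\Lambda2|x|^2-\frac32\log\Lambda$, then~\eqref{eqn:flat} below gives $\int w(r)\,d\nu=e^{br}\Lambda^{3r/2}(1+r-\Lambda r)^{3/2}$, and $\mE_3\to\infty$ as $\Lambda\to\infty$.

Our third result shows that the global statement is false for general shrinkers, even among densities with positive Bakry--\'Emery Ricci tensor.

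\begin{thm}
\label{thm:sphere}
Fix $b\geq0$ and regard the round two-sphere as a shrinker $(S^2,g,e^{-f}\dvol)$ with scale $\tau$. For infinitely many $k$ there is a pair $(\phi_k,\tau_k)\in\mC_1(g)$, with $\phi_k$ constant, such that $w_1,\dotsc,w_k>0$ and $\mE_k(\phi_k,\tau_k)>\mE_k(f,\tau)$. Moreover, $(\phi_k,\tau_k)\to(f,\tau)$.
\end{thm}

Theorems~\ref{thm:stability} and~\ref{thm:sphere} rest on a formula for $\log w(r)$, which is one component of Khaitan's ambient equations. Theorem~\ref{thm:sharp} is proved by the semigroup method of Bakry and \'Emery~\cite{BakryEmery}. The monotonicity comes from the divergence identity behind Case's Obata-type theorem. The main new point is that the Ornstein--Uhlenbeck flow preserves admissibility of log-concave densities, which we prove in the spirit of Hamilton's maximum principle for systems~\cite{Hamilton}. Growth conditions are removed by infimal convolution with a Gaussian potential. That operation is known to encode the case $k=1$; see~\cite{BGL,CF}.

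Two questions are left open. We do not know whether convexity is needed in Theorem~\ref{thm:sharp}. We also do not know whether curved shrinkers are global extrema when $k\geq2$ is small, or when $\tau$ is fixed.

\section{Some preliminary results}
\label{sec:bg}

Both $w_k$ and $d\nu$ are unchanged when $(g,\tau)$ is multiplied by a positive constant. From now on we therefore take $\tau=\frac12$, and we vary $\tau$ by rescaling $g$. Let $\delta_\phi$ and $\Delta_\phi$ be the weighted divergence and Laplacian, and set
\[ A=g-\Ric-\nabla^2\phi,\qquad y=\tfrac12\left(R+|\nabla\phi|^2\right)-\phi,\qquad J=\tr A+y=-\csigma_{1,\phi}. \]
There is a unique formal power series $(g_r,\phi_r)$ which starts at $(g,\phi)$ and solves
\begin{equation}
\label{eqn:flow}
 (1+r)\,\partial_rg_r=2A(g_r,\phi_r),\qquad (1+r)\,\partial_r\phi_r=-y(g_r,\phi_r).
\end{equation}
In terms of it,
\begin{equation}
\label{eqn:w}
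 w(r)\,e^{-\phi}\dvol_g=e^{br}e^{-\phi_r}\dvol_{g_r}.
\end{equation}
This is the definition in~\cite{Khaitan}. There the ambient metric is $2\,du\,dv+g_u$, with potential $\phi_u-v+uv$. After putting $u=-r$, the first equation in~\eqref{eqn:flow} is the tangential part of the ambient soliton equation, and the second is the ambient scalar equation combined with the trace of the first. If $g$ is flat, then by~\cite[Theorem~1.2]{Khaitan}
\begin{equation}
\label{eqn:flat}
 w(r)=e^{(b+y)r}\det(1+rA).
\end{equation}

We use the weighted Bianchi identity $\delta_\phi A=dJ$ and the standard variation formula (cf.\ \cite{Perelman})
\begin{equation}
\label{eqn:varJ}
 \dot J=-\tfrac12\delta_\phi\delta_\phi h-\tfrac12\lp A,h\rp+(\Delta_\phi+1)m,\qquad h=\dot g,\quad m=\tfrac12\tr h-\dot\phi .
\end{equation}
Here $m\,d\nu$ is the variation of $d\nu$.

\begin{lem}
\label{lem:logw}
Let $A_r=\frac12g_r^{-1}\partial_rg_r$. Then
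\[ w(r)=\exp\left((b+J)r-\int_0^r(r-q)\tr(A_q^2)\,dq\right). \]
\end{lem}

\begin{proof}
Let $J_r=J(g_r,\phi_r)$. By~\eqref{eqn:flow} and~\eqref{eqn:w}, $\partial_r\log w=b+J_r/(1+r)$. Apply~\eqref{eqn:varJ} to the derivative $(1+r)\partial_r$, for which $h=2A$ and $m=J_r$. The second order terms cancel by the Bianchi identity, leaving $(1+r)\partial_rJ_r=J_r-(1+r)^2\tr(A_r^2)$. Hence $\partial_r^2\log w=-\tr(A_r^2)$.
\end{proof}

We next collect the facts about shrinkers that we need.

\begin{lem}
\label{lem:shrinker}
Let $(M^n,g,e^{-f}\dvol)$ be a shrinker with $\tau=\frac12$.
\begin{enumerate}
\item $a:=J=y$ is a nonnegative constant, and $a=0$ only for a Gaussian~\cite[Lemma~4.9]{Case14}.
\item $R\geq0$~\cite{Chen}, $f$ grows quadratically and $M$ has polynomial volume growth~\cite{CaoZhou}, and $\Ric\in L^2(d\nu)$~\cite{MS}.
\item If $\int\chi\,d\nu=0$, then $Q(\chi):=\int(|\nabla\chi|^2-\chi^2)\,d\nu\geq0$. Equality holds exactly for the linear combinations of the centered coordinates on the largest Gaussian factor~\cite[Theorem~2]{ChengZhou}.
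\end{enumerate}
\end{lem}

Put $F=f+a=\frac12(R+|\nabla f|^2)$. The soliton equation gives
\begin{equation}
\label{eqn:soliton}
 \Delta_fF=n-2F,\qquad \delta_f\Ric=0 .
\end{equation}
Let $\mP$ be the span of $f$ and of the smooth functions which have at most polynomial growth together with their gradient and Hessian. If $\chi\in\mP$, then $\chi$, $\nabla\chi$ and $\Delta\chi$ have polynomial growth and $\nabla^2\chi\in L^2(d\nu)$. Cutoff functions therefore justify the integrations by parts in Section~\ref{sec:stable}. In particular, \eqref{eqn:soliton} and Bochner's formula give
\begin{equation}
\label{eqn:ibp}
\begin{gathered}
 \int\lp\Ric,\nabla^2\chi\rp\,d\nu=0,\qquad \int|\Ric|^2\,d\nu=\int R\,d\nu,\\
 \int|\nabla^2\chi|^2\,d\nu=\int\left((\Delta_f\chi)^2-|\nabla\chi|^2\right)d\nu .
\end{gathered}
\end{equation}
The variations in Theorem~\ref{thm:stability} are the pairs $(\psi,t)\in\mP\times\bR$ with $\int(\psi+\frac{nt}{2\tau})\,d\nu=0$. On a noncompact manifold, $\mE_k'$ and $\mE_k''$ are defined by differentiating under the integral sign. The proof shows that the resulting densities are integrable.

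Lastly, we need some algebra. For $y\in\bR$ and a symmetric matrix $A$, define $p_k(y,A)$ and the Newton tensors $T_k(y,A)$ by
\[ p(r)=\sum p_kr^k=e^{ry}\det(1+rA),\qquad T(r)=\sum T_kr^k=p(r)(1+rA)^{-1}. \]
Then $\partial p_k/\partial y=p_{k-1}$ and $\partial p_k/\partial A=T_{k-1}$.

\begin{lem}
\label{lem:cone}
Fix $k\geq1$. There is a convex, positively homogeneous function $\km$ on symmetric matrices with the following properties.
\begin{enumerate}
\item $p_1,\dotsc,p_k\geq0$ at $(y,A)$ if and only if $y\geq\km(A)$. In this case $T_{k-1}\geq0$.
\item $\km(B)\leq\km(A)$ whenever $B\geq A$.
\item For each $A$ there is a symmetric matrix $S$ commuting with $A$ such that $S\geq0$, $(1-S)A\geq0$, and $\km(B)\geq-\lp S,B\rp$ for all $B$, with equality at $B=A$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a_i$ are the eigenvalues of $A$, then $p_k=\prod_i(1+a_i\partial_y)\,y^k/k!$. By Rolle's theorem each factor preserves the property of having only real roots. So $p_k$ is a homogeneous polynomial which is hyperbolic in the direction of $y$. Let $\km(A)$ be its largest root in $y$. By G\aa rding's theorem~\cite{Garding}, $\km$ is convex and $p_k$ is nondecreasing on the cone $\{y\geq\km(A)\}$ in every direction belonging to that cone. The equivalence in (1) holds because the $p_j$, $j<k$, are the $y$-derivatives of $p_k$. If $B\geq0$, then $p_j(0,B)\geq0$ for all $j$, so $\km(B)\leq0$. This gives $T_{k-1}\geq0$ and, by subadditivity, (2).

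Let $-S$ be a subgradient of $\km$ at $A$. Averaging over sign changes of an eigenbasis of $A$, we may take $S$ to be diagonal in that basis, with entries $s_i$. Homogeneity gives the last assertion of (3), and then (2) gives $S\geq0$. Let $A^{(i)}$ be obtained from $A$ by replacing $a_i$ with zero. Adjoining zero eigenvalues does not change $p_k$, and $\km$ is a convex symmetric function of any number of eigenvalues. Replacing $a_i$ with $N$ copies of $a_i/N$ therefore does not increase $\km$. As $N\to\infty$, the operator $(1+a_i\partial_y/N)^N$ tends to translation by $a_i$, and so $\km(A^{(i)})-a_i\leq\km(A)$. Hence
\[ \km(A)+a_i\geq\km(A^{(i)})\geq-\lp S,A^{(i)}\rp=\km(A)+s_ia_i , \]
which says that $(1-S)A\geq0$.
\end{proof}

\section{The second variation of $\mE_k$}
\label{sec:stable}

Fix a shrinker with $\tau=\frac12$ and a variation $(\psi,t)$. Put $c=-t/\tau$, so that $\chi=\psi-cF$. We represent the variation by the path $(e^{c\eps}g,\,f+\eps\psi+\kappa\eps^2)$, where the constant $\kappa$ is chosen so that $\int\partial_\eps^2(d\nu)=0$ at $\eps=0$. Dots denote derivatives at $\eps=0$. With $F_0=F-\frac n2$ we have
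\begin{equation}
\label{eqn:m}
 m=-\chi-cF_0,\qquad \Delta_fF_0=-2F_0 .
\end{equation}
Since $m$ and $F_0$ have mean zero, so does $\chi$.

We first solve the linearization of~\eqref{eqn:flow}.

\begin{lem}
\label{lem:linear}
We have $\dot A_r=c(1+r)\Ric-\nabla^2\chi$ and $\dot J=-(\Delta_f+1)\chi$.
\end{lem}

\begin{proof}
At $\eps=0$ the solution of~\eqref{eqn:flow} is $(g,f-ar)$. Along it $A=0$ and $y$ is spatially constant, so Lie derivatives do not contribute to the linearizations of $A$ and $y$. Write $s=1+r$ and $\gamma=s\chi+cs^2F$, and define $\xi$ by $s\,\partial_r\xi=-\gamma$ and $\xi|_{r=0}=0$. For the variation
\[ \dot g_r=cs^2g+2\nabla^2\xi,\qquad \dot\phi_r=\gamma+\lp\nabla\xi,\nabla f\rp , \]
we then have
\[ \dot A=cs^2g-\nabla^2\gamma,\qquad \dot y=-cs^2F+\lp\nabla f,\nabla\gamma\rp-\gamma . \]
Since $s\,\partial_r\gamma=\gamma+cs^2F$, it follows that $s\,\partial_r\dot g_r=2\dot A$ and $s\,\partial_r\dot\phi_r=-\dot y$. The initial value is $(cg,\psi)$, so this is the linearized solution. Thus $\dot A_r=\dot A/s=cs(g-\nabla^2f)-\nabla^2\chi$, as claimed. At $r=0$,
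\[ \dot J=\tr\dot A+\dot y=-(\Delta_f+1)\chi+c\left(R+|\nabla f|^2-2F\right)=-(\Delta_f+1)\chi.\qedhere \]
\end{proof}

Next we treat the case $k=1$.

\begin{lem}
\label{lem:k1}
At $\eps=0$,
\[ \int\partial_\eps(J\,d\nu)=0,\qquad \int\partial_\eps^2(J\,d\nu)=-Q(\chi)-\frac{c^2}2\int R\,d\nu . \]
\end{lem}

\begin{proof}
By~\eqref{eqn:varJ}, for every $\eps$ we have
\[ \partial_\eps(J\,d\nu)=\left[-\tfrac c2\tr A+(J+1)m+\Delta_\phi\left(m+\tfrac c2\phi\right)\right]d\nu . \]
The last term is a divergence, as is its $\eps$-derivative, and both integrate to zero at $\eps=0$. Since $A=0$ and $J=a$ there, the first claim follows, and
\[ \int\partial_\eps^2(J\,d\nu)=\int\left[-\tfrac c2(cR-\Delta\chi)+(\Delta_f\chi+\chi)(\chi+cF_0)\right]d\nu . \]
By~\eqref{eqn:m}, $\int\Delta\chi\,d\nu=\int\lp\nabla f,\nabla\chi\rp\,d\nu=2\int\chi F_0\,d\nu$ and $\int(\Delta_f\chi+\chi)F_0\,d\nu=-\int\chi F_0\,d\nu$. So the terms linear in $c$ cancel.
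\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Note that $\beta=b+a$, and that $J-a$ and $A_r$ vanish at $\eps=0$. Lemma~\ref{lem:logw} therefore gives, coefficientwise in $r$,
\[ e^{-\beta r}w(r)=1+r(J-a)+\eps^2\left(\frac{r^2}2\dot J^2-\int_0^r(r-q)|\dot A_q|^2\,dq\right)+O(\eps^3). \]
By Lemma~\ref{lem:k1}, the first variation of $W(r):=\int w(r)\,d\nu$ vanishes. Set $\mathcal R=\int R\,d\nu$. Lemma~\ref{lem:linear} and~\eqref{eqn:ibp} give
\[ \int|\dot A_q|^2\,d\nu=\int|\nabla^2\chi|^2\,d\nu+c^2(1+q)^2\mathcal R,\qquad \int\dot J^2\,d\nu=\int|\nabla^2\chi|^2\,d\nu-Q(\chi). \]
The integrals of $|\nabla^2\chi|^2$ cancel in the second variation, and we obtain
\begin{align*}
 -e^{-\beta r}\ddot W(r)&=(r+r^2)Q(\chi)+c^2\mathcal R\left(\frac r2+2\int_0^r(r-q)(1+q)^2\,dq\right)\\
 &=(1+r)\left[rQ(\chi)+\frac{c^2\mathcal R}2\left(r+r^2+\frac{r^3}3\right)\right].
\end{align*}
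Multiply by $e^{\beta r}/(1+r)$ and take the coefficient of $r^k$. This is~\eqref{eqn:hessian} for $\tau=\frac12$, and the general case follows by scaling.

Suppose that $\beta>0$. Both terms in~\eqref{eqn:hessian} are nonnegative by Lemma~\ref{lem:shrinker}. Their sum vanishes exactly when $Q(\chi)=0$ and $t^2\mathcal R=0$. By~\eqref{eqn:ibp}, $\mathcal R=0$ means that $\nabla^2f=g$, which characterizes the Gaussians. Lemma~\ref{lem:shrinker}(3) now identifies the null space.
\end{proof}

\begin{remark}
\label{rk:metric}
If $M$ is compact, the same proof allows $g$ to vary. Modulo diffeomorphisms, a variation preserving the total mass has the form $(h,\frac12\tr h+\chi)$ with $\delta_fh=0$ and $\int\chi\,d\nu=0$. Then $\dot J=-(\Delta_f+1)\chi$ and $\dot A=\frac12\Delta_Lh-\nabla^2\chi$, where $\Delta_L=\Delta_f+2\Rm\cdot$ preserves $\ker\delta_f$; see~\cite{CaoZhu}. Write $h=\sum h_i$ with $\Delta_Lh_i=\mu_ih_i$ and the $h_i$ orthogonal. The linearization of~\eqref{eqn:flow} multiplies $h_i$ by $(1+r)^{\mu_i}$, and~\eqref{eqn:varJ} gives $\int\partial_\eps^2(J\,d\nu)=-Q(\chi)-\frac14\sum\mu_i\|h_i\|^2$. Hence
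\[ -\sum_k\mE_k''r^k=e^{\beta r}\left[rQ(\chi)+\frac14\sum_i\mu_i\|h_i\|^2\int_0^r(1+q)^{2\mu_i-2}\,dq\right]. \]
The coefficient of $\|h_i\|^2r^k$ is a polynomial in $\mu_i$ of degree $k$ with positive leading coefficient, and the spectrum of $\Delta_L$ on $\ker\delta_f$ tends to $-\infty$. So there are only finitely many unstable directions for even $k$, and infinitely many for odd $k$.
\end{remark}

\section{The sharp inequality on Euclidean space}
\label{sec:sharp}

In this section $g=dx^2$, so that $A=1-\nabla^2\phi$ and $y=\frac12|\nabla\phi|^2-\phi$. Convexity of $\phi$ means that $A\leq1$. By~\eqref{eqn:flat}, we can absorb $b$ by replacing $\phi$ with $\phi-b$, which multiplies $d\nu$ by $e^b$. We therefore set $w_k=p_k(y,A)$, drop the normalization, and write $\int d\nu=e^\beta$. Our goal becomes
\[ \mE_k(\phi)\leq\Theta_k(\beta):=e^\beta\sum_{j=0}^k(-1)^{k-j}\frac{\beta^j}{j!}. \]

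Let $\phi_t$ denote the Ornstein--Uhlenbeck evolution of $\phi$:
\[ e^{-\phi_t(x)}=(2\pi\theta^2)^{-\frac n2}\int_{\bR^n}e^{-\frac{|x-\alpha z|^2}{2\theta^2}}e^{-\phi(z)}\,dz,\qquad\alpha=e^{-t},\quad\theta^2=1-\alpha^2 . \]
It preserves the total mass and solves
\begin{equation}
\label{eqn:ou}
 \partial_t\phi=\Delta_\phi\left(\phi-\tfrac12|x|^2\right)=\Delta\phi-n-|\nabla\phi|^2+\lp x,\nabla\phi\rp .
\end{equation}
As $t\to\infty$, it converges locally smoothly to $\phi_\infty=\frac12|x|^2-\beta$, for which $(y,A)=(\beta,0)$.

In the next three lemmas we assume that $\phi$ is smooth and convex, that $e^{-\phi}$ is integrable, and that $\nabla^2\phi$ is bounded.

\begin{lem}
\label{lem:growth}
The functions $\phi_t$, $\nabla\phi_t$ and $\nabla^2\phi_t$ are continuous on $\bR^n\times[0,\infty]$. Uniformly in $t$,
\[ 0\leq\nabla^2\phi_t\leq C,\qquad |\nabla\phi_t|\leq C(1+|x|),\qquad C^{-1}|x|-C\leq\phi_t\leq C(1+|x|^2). \]
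All derivatives of $\phi_t$ have polynomial growth, locally uniformly in $t>0$.
\end{lem}

\begin{proof}
An integrable log-concave function decays exponentially. So $e^{-\phi}$ and its first two derivatives are bounded, which gives the continuity. Convexity of $\phi_t$ is Pr\'ekopa's theorem~\cite{Prekopa}. Let $U_t=e^{|x|^2/2-\phi_t}$. Mehler's formula expresses $U_t(x)$ as the Gaussian average over $\xi$ of $U_0(\alpha x+\theta\xi)$. If $U_0e^{C|x|^2/2}$ is log-convex, then so is $U_te^{C|x|^2/2}$, because averages of log-convex functions are log-convex. This bounds $\nabla^2\phi_t$, and the upper bounds for $|\nabla\phi_t|$ and $\phi_t$ follow. By compactness of $[0,\infty]$ there is a fixed sphere on which $\phi_t\geq\phi_t(0)+1$ for all $t$. Convexity then gives the lower bound.

Finally, differentiating the kernel $\ell$ times inserts a factor bounded by $C(1+|\xi|)^\ell$, where $\xi=(x-\alpha z)/\theta$. Splitting the integral at $|\xi|^2=4(1+|\phi_t(x)|)$ gives $|\nabla^\ell e^{-\phi_t}|\leq C(1+|\phi_t|)^{\ell/2}e^{-\phi_t}$. This proves the last claim.
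\end{proof}

The following lemma is where convexity is essential.

\begin{lem}
\label{lem:preserve}
If $\phi$ is $k$-admissible, then so is $\phi_t$ for all $t>0$.
\end{lem}

\begin{proof}
Let $\mL=\Delta-\lp2\nabla\phi_t-x,\nabla\,\cdot\,\rp$. Differentiating~\eqref{eqn:ou} gives
\begin{gather*}
 (\partial_t-\mL)\phi=|\nabla\phi|^2-n,\qquad(\partial_t-\mL)\nabla\phi=\nabla\phi,\\
 (\partial_t-\mL)\nabla^2\phi=2\nabla^2\phi-2(\nabla^2\phi)^2 .
\end{gather*}
Hence $(\partial_t-\mL)y=2\tr A-|A|^2$ and $(\partial_t-\mL)A=2A^2-2A$. For a constant symmetric matrix $S$, it follows that
\begin{equation}
\label{eqn:reaction}
 (\partial_t-\mL)\left(y+\lp S,A\rp\right)=\tr(SA^2)+\tr\bigl((1-S)A(2-A)\bigr).
\end{equation}

By Lemma~\ref{lem:cone}, we must show that $z=y-\km(A)$ stays nonnegative. By Lemma~\ref{lem:growth}, $|z|\leq C(1+|x|^2)$, and $\eta=e^{Nt}(1+|x|^2)^2$ satisfies $(\partial_t-\mL)\eta>0$ for large $N$. Let $\eps>0$. If $z+\eps\eta$ is not always positive, then it has a first zero $(x_0,t_0)$, and $t_0>0$. Let $S$ be the matrix given by Lemma~\ref{lem:cone}(3) for $A(x_0,t_0)$. The smooth function $y+\lp S,A\rp+\eps\eta$ is at least $z+\eps\eta\geq0$ for $t\leq t_0$, and it vanishes at $(x_0,t_0)$. So its image under $\partial_t-\mL$ is nonpositive there. However, at this point $S$ and $A$ commute, $S\geq0$, $(1-S)A\geq0$ and $2-A>0$. Thus the right side of~\eqref{eqn:reaction} is nonnegative, a contradiction. Now let $\eps\to0$.
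\end{proof}

Define
\[ \mD_k(\phi)=\int_0^\infty\!\!\int_{\bR^n}\tr\left(A^2T_{k-1}\right)d\nu\,dt , \]
where the inner integral is evaluated at $\phi_t$.

\begin{lem}
\label{lem:monotone}
If $\phi$ is $k$-admissible, then the integrand of $\mD_k(\phi)$ is nonnegative and $\mE_k(\phi)+\mD_k(\phi)=\Theta_k(\beta)$.
\end{lem}

\begin{proof}
The sign follows from Lemmas~\ref{lem:cone} and~\ref{lem:preserve}. The tensor $T=T(r)$ is $e^{ry}$ times the cofactor matrix of the Hessian $1+rA$, and that cofactor matrix is divergence-free. Since $\nabla y=-A\nabla\phi$, we get $\delta_\phi T=-w(r)\,d\phi$. Together with $w(r)-T=rAT$, this gives Case's identity
\[ dw_k=\delta_\phi(AT_{k-1}). \]
It also shows that, for any variation of $\phi$,
\[ \dot w(r)=r\,w(r)\dot y+r\lp T,\dot A\rp=-r\,\delta_\phi(T\nabla\dot\phi)-r\,w(r)\dot\phi . \]
By Lemma~\ref{lem:growth} we may integrate by parts along the flow for $t>0$. Thus $\frac d{dt}\int w(r)\,d\nu=-(1+r)\int w(r)\,\partial_t\phi\,d\nu$. Put $u=\phi_t-\frac12|x|^2$, so that $\partial_t\phi=\Delta_\phi u$ and $\nabla^2u=-A$. Then
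\[ \frac d{dt}\mE_k(\phi_t)=-\int w_k\,\Delta_\phi u\,d\nu=\int\lp\delta_\phi(AT_{k-1}),du\rp\,d\nu=\int\tr\left(A^2T_{k-1}\right)d\nu . \]
By Lemma~\ref{lem:growth} and dominated convergence, $\mE_k(\phi_t)$ is continuous on $[0,\infty]$. Its value at $t=\infty$ is $\Theta_k(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\phi$ be convex and $k$-admissible, with $\beta=b$. For $0<\rho<1$, the map $X(x)=(1-\rho)x+\rho\nabla\phi(x)$ is a diffeomorphism of $\bR^n$ with differential $1-\rho A\geq1-\rho$. Define $\phi^\rho$ by $\phi^\rho\circ X=\phi+\rho y$, and mark its invariants with a superscript $\rho$. Differentiating gives $(\nabla\phi^\rho)\circ X=\nabla\phi$. Consequently $0\leq\nabla^2\phi^\rho\leq1/\rho$ and
\[ y^\rho\circ X=(1-\rho)y,\qquad A^\rho\circ X=(1-\rho)A(1-\rho A)^{-1}\geq(1-\rho)A . \]
By Lemma~\ref{lem:cone}, $\phi^\rho$ is $k$-admissible. The same formulas show that $X^*(w^\rho(r)\,d\nu^\rho)=w(-\rho+(1-\rho)r)\,d\nu$, that is,
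\begin{equation}
\label{eqn:pullback}
 X^*\left(w_j^\rho\,d\nu^\rho\right)=\frac{(1-\rho)^j}{j!}\,w^{(j)}(-\rho)\,d\nu .
\end{equation}
Hence $w^{(j)}\geq0$ on $(-1,0]$ for $j\leq k$. For $j<k$, it follows that $w^{(j)}(-\rho)$ increases to $j!\,w_j$ as $\rho\downarrow0$. In particular, the mass $e^{\beta(\rho)}$ of $d\nu^\rho$ is finite and tends to $e^\beta$.

Lemma~\ref{lem:monotone} applies to $\phi^\rho$ for every order $j\leq k$. So $\int w_j^\rho\,d\nu^\rho=\mE_j(\phi^\rho)+\mE_{j-1}(\phi^\rho)$ is bounded above as $\rho\to0$. In~\eqref{eqn:pullback}, use monotone convergence for $j<k$ and Fatou's lemma for $j=k$. We find that $w_1,\dotsc,w_k$ are integrable and that $\mE_k(\phi)\leq\liminf\mE_k(\phi^\rho)$.

Since $\phi^\rho\to\phi$ pointwise and the masses converge, $e^{-\phi^\rho}\to e^{-\phi}$ in $L^1$. Thus $(\phi^\rho)_t\to\phi_t$ locally smoothly for each $t>0$. The integrand of $\mD_k(\phi)$ is therefore nonnegative, and $\mD_k(\phi)\leq\liminf\mD_k(\phi^\rho)$ by Fatou's lemma. We conclude that
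\[ \mE_k(\phi)+\mD_k(\phi)\leq\Theta_k(\beta), \]
which proves the inequality.

If equality holds, then $\tr(A^2T_{k-1})$ vanishes identically for all $t>0$. On the unit ball, $T_{k-1}$ converges to $\beta^{k-1}/(k-1)!>0$ as $t\to\infty$. So $A=0$ on this ball for some large $t$. As $\phi_t$ is real analytic, $A\equiv0$, and $e^{-\phi_t}$ is a Gaussian with identity covariance. Taking Fourier transforms shows that the same is true of $e^{-\phi}$. Conversely, every such Gaussian has $(y,A)=(\beta,0)$ and gives equality.
\end{proof}

\section{The round sphere}
\label{sec:sphere}

The shrinker $S^2$ has $\Ric=g$ and $f=\log2$, so $\beta=b+1-\log2>0$ and $w(r)=e^{\beta r}$. Changing the scale amounts to considering, for large $L$, the round metric and constant potential given by
\[ \Ric=\frac{L^2}{1+L^2}\,g,\qquad\phi=\log2+\log(1+L^{-2}). \]
This pair has unit mass and tends to the shrinker as $L\to\infty$. The solution of~\eqref{eqn:flow} has $g_r=\frac{L^2+(1+r)^2}{L^2+1}g$. Put $\zeta=(1+r)/L$ and
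\[ G(\zeta)=(1+\zeta^2)e^{-\zeta\arctan\zeta}=(1+i\zeta)^{1+i\zeta/2}(1-i\zeta)^{1-i\zeta/2}. \]
Then $(\log G)''=-2\zeta^2/(1+\zeta^2)^2$, so $\partial_r^2\log G(\zeta)=-\tr(A_r^2)$. Moreover, $b+J=\beta+(1+L^2)^{-1}-\log(1+L^{-2})$. Comparing values and first derivatives at $r=0$ in Lemma~\ref{lem:logw}, we obtain
\[ w(r)=e^{\beta r}\Phi_L(\zeta),\qquad\Phi_L(\zeta)=G(1/L)^{-L\zeta}\,G(\zeta). \]
Let $\Psi_L=(\Phi_L-1)/\zeta$, which is holomorphic at $\zeta=0$. For a function $H$, let $c_j(H)$ be $j!/\beta^j$ times the coefficient of $r^j$ in $e^{\beta r}H(\zeta)$. By~\eqref{eqn:defn}, Theorem~\ref{thm:sphere} asks for infinitely many $k$, and corresponding values $L\to\infty$, such that
\begin{equation}
\label{eqn:goal}
 c_j(\Phi_L)>0\quad\text{for }1\leq j\leq k,\qquad c_k(\Psi_L)>0 .
\end{equation}

Both functions are holomorphic off the slits $\{\pm is:s\geq1\}$ and uniformly bounded on the slit disc $|\zeta|\leq4$. Since $\log G(1/L)=O(L^{-4})$, they converge uniformly there to $\Phi=G$ and $\Psi=(G-1)/\zeta$. Set
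\[ x=\beta L,\qquad\Lambda_j=j!\,x^{-j}j^{-3/2}. \]

\begin{lem}
\label{lem:asymptotics}
Let $H$ be $\Phi$ or $\Psi$. As $L\to\infty$, uniformly for $1\leq j\leq3x$,
\[ c_j(H_L)=H(j/x)+o(1)+E_j , \]
where $|E_j|\leq C\Lambda_j$, and $E_j=0$ if $j\leq x$. If $j/x\to e$, then
\[ E_j=\Lambda_j\left(\Real\bigl(\omega_He^{i(x-j\pi/2)}\bigr)+o(1)\right) \]
for constants satisfying $\omega_\Psi=-i\omega_\Phi\neq0$.
\end{lem}

\begin{proof}
Apply Cauchy's formula on the circle $|\zeta-1/L|=j/x$, together with both sides of those parts of the slits which lie inside it. The circle contributes
\[ \int_{-\pi}^\pi K_j(\theta)\,H_L\Bigl(\frac1L+\frac jxe^{i\theta}\Bigr)d\theta,\qquad K_j(\theta)=\frac{j!}{2\pi j^j}e^{j(e^{i\theta}-i\theta)} . \]
Here $\int K_j=1$ and $|K_j|\leq C\sqrt j\,e^{-j(1-\cos\theta)}$. The value of $H_L$ in the integrand differs from $H(j/x)$ by at most $o(1)+C|\theta|j/x$. So the integral is $H(j/x)+o(1)+O(\sqrt j/x)$.

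Let $E_j$ be the contribution of the slits, which are not reached if $j\leq x$. The two slits give complex conjugate terms, so
\[ E_j=\frac{j!\,x^{-j}e^{-\beta}}{\pi}\Real\int_1^{s_j}e^{ixs}\,[H_L](is)\,(is-1/L)^{-j-1}\,ds . \]
Here $[H_L]$ is the jump across the slit and $s_j=((j/x)^2-L^{-2})^{1/2}\leq3$. Up to sign,
\[ [G](is)=2i\sin(\pi s/2)\,(s-1)^{1-s/2}(s+1)^{1+s/2}. \]
This is $O((s-1)^{1/2})$ on $[1,3]$, and it is asymptotic to a nonzero multiple of $(s-1)^{1/2}$ as $s\to1$. Also $[\Phi_L]=(1+o(1))[G]$ and $[\Psi_L]=[\Phi_L]/(is)$. Since $|is-1/L|\geq s$, the integral is $O(j^{-3/2})$.

If $j/x\to e$, substitute $s=1+q/j$. Then $e^{ix(s-1)}\to e^{iq/e}$ and $(s+i/L)^{-j-1}\to e^{-q-i\beta e}$. By dominated convergence, the integral is asymptotic to $j^{-3/2}i^{-j}e^{ix}$ times a nonzero constant multiple of $\int_0^\infty q^{1/2}e^{-(1-i/e)q}\,dq\neq0$. The constant for $\Psi$ is $1/i$ times the one for $\Phi$.
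\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
For large $k$, choose $x=x_k$, and hence $L$, so that $|\omega_\Phi|\Lambda_k=\frac25$. Stirling's formula gives $x_k=(k-\log k+C_0)/e+o(1)$ for a constant $C_0$. Let $\vartheta_k=\arg\omega_\Phi+x_k-k\pi/2$. Then $\vartheta_{k+1}-\vartheta_k\to\frac1e-\frac\pi2$, which lies in $(-\frac\pi2,0)$. So $\vartheta_k\in[\frac\pi4,\frac{3\pi}4]$ modulo $2\pi$ for infinitely many $k$, and we restrict to these.

We have $G(e)=0.3058\ldots$ and $\frac25\cdot\frac1{\sqrt2}=0.2828\ldots$, so Lemma~\ref{lem:asymptotics} gives
\begin{align*}
 c_k(\Psi_L)&=\frac{G(e)-1}e+\frac25\sin\vartheta_k+o(1)\geq-0.256+0.282+o(1),\\
 c_k(\Phi_L)&=G(e)+\frac25\cos\vartheta_k+o(1)\geq0.305-0.283+o(1).
\end{align*}
Both are positive for large $k$.

It remains to consider $c_j(\Phi_L)$ for $j<k$. As $G$ decreases on $[0,\infty)$, we have $G(j/x)\geq G(e)-o(1)$. So it suffices to show that $|E_j|\leq0.15+o(1)$ uniformly in $j<k$. For $x\leq j\leq2x$, Stirling's formula gives $\Lambda_j\leq C(2/e)^j=o(1)$. For $j\geq2x$ we have $\Lambda_{j+1}/\Lambda_j\geq\frac32$, and hence $|E_j|\leq C(2/3)^{k-j}$. This is less than $0.15$ once $k-j$ exceeds a fixed number. For each of the finitely many remaining values of $\ell=k-j\geq1$, we have $\Lambda_j/\Lambda_k\to e^{-\ell}$. The last part of Lemma~\ref{lem:asymptotics} then gives $|E_j|\leq\frac2{5e}+o(1)$, and $\frac2{5e}<0.15$. This proves~\eqref{eqn:goal}.
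\end{proof}

\end{document}
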